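\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ind}{\mathbb I}
\DeclareMathOperator{\smin}{smin}

\begin{document}

\title[The Cheapest Stochastic Targets]{The Cheapest Stochastic Targets: A Rearrangement Inequality for Adapted Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rearrangement inequality for stochastic control. Replace each of a family of random targets by an increasing function of a one--dimensional Brownian signal, keeping its law. Then every adapted control can be replaced by an adapted control which performs at least as well for all submodular costs at once. The targets may be arbitrary Borel functions of Gaussian signals with nonnegative kernels in any dimension, or of diffusions with nonnegative curvature. This extends Borell's noise stability theorem to dynamic optimization. For tracking problems with terminal constraints it gives the sharp lower bound on the cost in terms of the laws of the targets. We also obtain a dynamic version of the Majority is Stablest theorem.
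\end{abstract}

\subjclass[2020]{93E20, 60E15, 60G15, 60G44}
\keywords{Optimal stochastic control, stochastic targets, rearrangement, noise stability, supermodular order}
\maketitle

\section{Introduction and Main Results}\label{sec:1}

Control problems with a costly trading rate and a terminal constraint are studied in \cite{AJK,BSV,BV,KP,S}, among others. Dolinsky, Gottesman and Gurel-Gurevich \cite{DGG} solved the case where the terminal position has to dominate the indicator that a Brownian motion ends above a given level. Their solution relies on the scaling of that particular target. We consider general targets and costs, and show that monotone one--dimensional targets are the cheapest ones. The reason is a comparison principle which holds for all submodular control problems.

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\Prob)$ with the usual conditions and trivial $\mathcal F_0$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $I=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The letter $B$ always denotes a one--dimensional Brownian motion, possibly on another space, and $\mathcal F^B$ is its filtration.

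A \emph{kernel} is a function $k\geq 0$ on $[0,T]$ with $\int_0^Tk^2dt=1$. A \emph{target} is a real random variable $\xi$ together with a kernel $k$. If $Q_\xi$ is the quantile function of $\xi$, the \emph{rearrangement} of the target is
$$\xi^*:=Q_\xi\Big(\Phi\Big(\int_0^Tk\,dB\Big)\Big).$$
It has the same law as $\xi$.

We call an $\mathcal F_S$--measurable variable $\xi$ \emph{paced with maturity} $S\in(0,T]$ if for every $\lambda$ the martingale $M_t=\Prob(\xi>\lambda|\mathcal F_t)$ is continuous and
\begin{equation}\label{paced}
d\langle M\rangle_t\leq\frac{I(M_t)^2}{S-t}\,dt,\qquad t<S.
\end{equation}
Increasing functions of $B_S$ satisfy (\ref{paced}) with equality. More generally, let $Z$ be the diffusion with generator $\frac12(\Delta-\nabla V\cdot\nabla)$ on a complete Riemannian manifold with $\mathrm{Ric}+\mathrm{Hess}\,V\geq0$. Its semigroup satisfies $t|\nabla P_tf|^2\le I(P_tf)^2$ for all Borel $f$ with values in $[0,1]$; see \cite{BL} and \cite[Proposition 2.1]{BGL}. Hence, in the filtration of $Z$, every Borel function of $Z_S$ is paced. This includes Brownian motion in $\R^d$.

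We consider families of targets $(\xi_l,k_l)_{l\in\mathcal I}$, with an arbitrary index set, of one of two types.
\begin{itemize}
\item[(G)] There is an $(\mathcal F_t)$--Brownian motion $W$ in $\R^d$ such that $\xi_l=\phi_l(\int_0^Tk_l\,dW)$, with Borel functions $\phi_l:\R^d\to\R$.
\item[(P)] Each $\xi_l$ is paced with some maturity $T_l$, and $k_l=T_l^{-1/2}\Ind_{[0,T_l]}$.
\end{itemize}
Type (G) allows non--Markovian signals, such as time averages of $W$ and Riemann--Liouville fractional Brownian motions. Type (P) allows non--Gaussian ones. All targets of a family are rearranged with the same $B$.

A function $J$ on a product of subsets of $\R$ is \emph{submodular} if
$$J(z\vee z')+J(z\wedge z')\le J(z)+J(z').$$
Equivalently, its increments in each variable are nonincreasing in every other variable \cite{T}. Examples are any function of one variable, $K(z_1-z_2)$ with $K$ convex, $-z_1z_2$, $\max_iz_i$, and sums of these.

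\begin{theorem}\label{thm:main}
Assume (G) or (P), and let $X=(X_t)_{t\le T}$ be any adapted process with values in a Euclidean space. There is a filtered probability space with a Brownian motion $B$ and an adapted process $X^*$ such that
\begin{equation}\label{main}
\E\,J(X^*,\xi^*)\leq\E\,J(X,\xi)
\end{equation}
for every bounded continuous submodular function $J$ of finitely many coordinates of the vectors $X_t$ and finitely many targets.
\end{theorem}

The same process $X^*$ works for all $J$. Taking functions of one variable shows that each coordinate of $X^*_t$ has the same law as the corresponding coordinate of $X_t$. Moreover, let $U,U'$ be any two of the variables in (\ref{main}), and let $K:\R\to\R_+$ be convex with $K(0)=0$. Truncating both variables at $\pm n$ and using monotone convergence gives
\begin{equation}\label{convex}
\E\,K(U^*-U'^*)\le\E\,K(U-U').
\end{equation}
Thus $X^*$ moves less than $X$ and also stays closer to every target.

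Next, we turn to the target problem. Let $K$ and $L$ be functions as in (\ref{convex}), with $L(z)/|z|\to\infty$ as $|z|\to\infty$. Let $\xi_1,\xi_2,\dots$ and $\zeta_t$, $0<t\le T$, together form a family of type (G) or (P), where $\zeta$ and $\zeta^*$ are measurable processes. For a progressively measurable $u$ with integrable paths, write $X_t=x+\int_0^tu_sds$ and define
$$v(x,\xi,\zeta):=\inf\Big\{\E\int_0^T\big(L(u_t)+K(X_t-\zeta_t)\big)dt\ :\ X_T\ge\xi_l\ \text{a.s. for all }l\Big\}.$$
For rearranged targets the infimum is over $\mathcal F^B$--progressive controls. Countably many constraints allow for path--dependent targets, such as the indicator that $W$ visits an open set. When $L(z)=|z|^p$ with $p>1$, $K=0$, and there is one constraint, we write $v_p(x,\xi)$. Put $q=p/(p-1)$.

We use the following result of \cite[Proposition 1.2, Lemma 2.1 and Theorem 1.3]{DGG}. For $x\in[0,1]$ and $m=\Prob(B_T>c)$,
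\begin{equation}\label{half}
v_p(x,\Ind_{B_T>c})=\frac{(1-x)^p}{T^{p-1}}\,\bar g(m),
\end{equation}
where $\bar g\in C^2(0,1)$ is nondecreasing and positive, and
\begin{equation}\label{ode}
\tfrac12I^2\bar g''+(p-1)(\bar g-\bar g^{\,q})=0,\qquad\bar g(0+)=0,\quad\bar g(1-)=1.
\end{equation}
In their notation $\bar g(m)=g(1-m)$. We set $\bar g(0)=0$ and $\bar g(1)=1$.

\begin{theorem}\label{thm:target}
${}$\\
(I) We have $v(x,\xi,\zeta)\ge v(x,\xi^*,\zeta^*)$.\\
(II) Let $(\mathcal F_t)$ be generated by a Brownian motion $W$ in $\R^d$. Let $x\in[0,1)$, and let $A\subset\R^d$ be a Borel set with $m=\Prob(W_T\in A)\in(0,1)$. Then
$$v_p(x,\Ind_{W_T\in A})\ge\frac{(1-x)^p}{T^{p-1}}\,\bar g(m),$$
with equality if and only if $A$ is a half--space up to a null set.\\
(III) Let $\xi$ be paced with maturity $T$, and put $m(\lambda)=\Prob(\xi>\lambda)$. Then
$$v_p(0,\xi)\ge v_p(0,\xi^*)\asymp T^{1-p}\int_0^\infty\lambda^{p-1}m(\lambda)\log^{p-1}\frac{e}{m(\lambda)}\,d\lambda,$$
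with constants depending only on $p$. In particular, the condition
\begin{equation}\label{zygmund}
\E\big[\xi_+^p\log^{p-1}(e+\xi_+)\big]<\infty
\end{equation}
is necessary for $v_p(0,\xi)<\infty$. For nondecreasing functions of $B_T$ it is also sufficient.
\end{theorem}

Our last result is for discrete information. Let $\omega$ be uniform on $\{-1,1\}^n$. Bit $i$ is revealed at a time $U_i$, where the $U_i$ are uniform on $[0,1]$ and independent of each other and of $\omega$. Fix times $0\le s_1\le\dots\le s_N<1$, a finite set $E\subset\R$, and a submodular function $J$ on $E^N\times\{0,\dots,\ell\}$. For $f:\{-1,1\}^n\to\{0,\dots,\ell\}$ put
$$V(f):=\inf\E\,J(X_1,\dots,X_N,f(\omega)),$$
where $X_j\in E$ may depend on everything observed up to time $s_j$. Let $V^*(\nu)$ be the same infimum when one observes $B$ and the target is the nondecreasing function of $B_1$ with law $\nu$. The \emph{influence} of a bit is the probability that flipping it changes $f(\omega)$.

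\begin{theorem}\label{thm:boolean}
Let $f_n:\{-1,1\}^n\to\{0,\dots,\ell\}$ have laws converging to $\nu$ and maximal influence tending to zero. Then $\liminf_nV(f_n)\ge V^*(\nu)$. If each $f_n$ is a nondecreasing function of $\sum_i\omega_i$, then $V(f_n)\to V^*(\nu)$.
\end{theorem}

\begin{remark}
The closest earlier results are static. Borell \cite{Bo} showed that half--spaces maximize Gaussian noise stability. This is the case $X_s=\Ind_{W_s\in C}$, $\xi=\Ind_{W_T\in A}$, $J(x,y)=-xy$ of Theorem \ref{thm:main}, since among events of a given probability known at time $s$, a half--line for $B_s$ has the largest overlap with $\{\xi^*=1\}$. Isaksson and Mossel \cite{IM} and Neeman \cite{N} treated several sets. Supermodular integrands are treated in \cite{BH}, and the supermodular order of uncontrolled Markov processes in \cite{AR}. Lehmann \cite{Le} compared signals for a single monotone decision. A control, however, is a functional of the whole past, and its rearrangement has to remain adapted and keep its increments small. To our knowledge no inequality of this kind was known.

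Similarly, one decision with $J(x,y)=(x-y)^2$ and a fine grid $E$ recovers from Theorem \ref{thm:boolean} the Majority is Stablest theorem of \cite{MOO}.
\end{remark}

\begin{remark}
The interpolation which we use for type (G) is that of Mossel and Neeman \cite{MN,N}. The new point is the sign of the terms produced by the control. The use of (\ref{paced}) comes from Eldan's proof of Borell's theorem \cite{E}; see \cite{EMR,EWW} for related arguments on the discrete cube. Eldan compares a single martingale with its one--dimensional model by a time change. That idea is enough for the inequality in Theorem \ref{thm:target}(II), but a target with more than two values gives several martingales, each with its own clock. We do not determine the cases of equality in Theorem \ref{thm:main}.
\end{remark}

\section{Proof of the Main Result}\label{sec:2}

We begin with a finite problem. Let $E\subset\R$ be finite, let $0\le s_1\le\dots\le s_N\le T$, and let $X_j$ be $E$--valued and $\mathcal F_{s_j}$--measurable. Let $A_1,\dots,A_n$ be events of the form $\{\xi_l>\lambda\}$, with probabilities $m_i$ and kernels $k_i$. The corresponding events for the rearranged targets are, a.s.,
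$$A_i^*=\Big\{\Phi^{-1}(m_i)+\int_0^Tk_i\,dB>0\Big\}.$$
For a submodular $J$ on $E^N\times\{0,1\}^n$ put $V^*:=\inf\E\,J(X^*,\Ind_{A^*})$, where the infimum is over $E$--valued $\mathcal F^B_{s_j}$--measurable variables $X_j^*$.

\begin{proposition}\label{prop:finite}
Under (G) or (P), we have $V^*\le\E\,J(X,\Ind_A)$.
\end{proposition}

Let $\bar J(x,\mu)$, $\mu\in[0,1]^n$, be the extension of $J$ which is affine in each $\mu_i$. It is submodular and Lipschitz in $\mu$. To keep the value functions smooth, we replace minimization over $E$ by a soft minimum. For $\epsilon>0$ and a function $U(z,e)$, $e\in E$, set
$$\smin U(z):=-\epsilon\log\sum_{e\in E}\exp(-U(z,e)/\epsilon),\qquad\pi(e|z):=\exp\frac{\smin U(z)-U(z,e)}{\epsilon}.$$
Then $\pi(\cdot|z)$ is a probability on $E$, and for any derivative $\partial$,
\begin{equation}\label{soft}
\min_eU-\epsilon\log|E|\le\smin U\le\min_eU,\qquad\partial\smin U=\sum_e\pi(e|z)\,\partial U(z,e).
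\end{equation}
The next fact is standard; cf.\ \cite{KR,T}.

\begin{lemma}\label{lem:soft}
If $U$ is submodular in $(z,e)$, then $\pi(\cdot|z)$ is stochastically nondecreasing in $z$, and $\smin U$ is submodular.
\end{lemma}
\begin{proof}
For $z'\ge z$ the function $R(e)=\exp((U(z,e)-U(z',e))/\epsilon)$ is nondecreasing and proportional to $\pi(e|z')/\pi(e|z)$. This gives the first claim. Now let $z'$ differ from $z$ in one coordinate. We have
$$\exp\big((\smin U(z)-\smin U(z'))/\epsilon\big)=\sum_e\pi(e|z)R(e).$$
Raising another coordinate in both $z$ and $z'$ increases $R$, and increases $\pi(\cdot|z)$ stochastically. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite} under (G)]
${}$\\
\textbf{First step: An interpolation.}
Write $A_i=\{\int k_idW\in C_i\}$ and fix $\epsilon\in(0,1)$. Choose nonnegative step functions of norm $\sqrt{1-\epsilon^2}$ which tend to the $k_i$ in $L^2$ as $\epsilon\to0$. We take them on a common partition whose endpoints include the $s_j$, and let $r_j$ be the number of intervals before $s_j$. Let $G_r$ and $H_r$ be the normalized increments of $W$ and $B$ over the intervals. Let $G'_1,\dots,G'_n$ be standard Gaussian vectors in $\R^d$. We take $B,G_1',\dots,G_n'$ independent of each other and of $\mathcal F_T$.

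The integrals of the step functions are $\sum_rk_{ir}G_r$ and $\sum_rk_{ir}H_r$, with $k_{ir}\ge0$. Put
$$Z_i:=\sum_rk_{ir}G_r+\epsilon G_i',\qquad\Gamma_{il}:=\sum_rk_{ir}k_{lr}+\epsilon^2\delta_{il}\ge0.$$
Each $Z_i$ is standard Gaussian, and its correlation with $\int k_idW$ tends to one. So we can choose smooth functions $f_i$, with bounded derivatives and values in a compact subset of $(0,1)$, such that $\E|f_i(Z_i)-\Ind_{A_i}|\to0$ as $\epsilon\to0$.

Let $(P_\theta)$ be the Ornstein--Uhlenbeck semigroup, with generator $\mathcal L=\Delta-z\cdot\nabla$. The functions $\eta_i=\Phi^{-1}(P_\theta f_i)$ satisfy
$$\partial_\theta\eta_i=\mathcal L\eta_i-\eta_i|\nabla\eta_i|^2.$$
Below, $\eta_i$ and its derivatives are evaluated at $Z_i$. Define
$$a_i:=\eta_i+\sum_rk_{ir}H_r,\qquad\Psi(x,a):=\bar J\big(x,\Phi(a_1/\epsilon),\dots,\Phi(a_n/\epsilon)\big).$$
Subscripts of $\Psi$ denote derivatives in $a$. The function $\Psi$ is submodular, and
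\begin{equation}\label{psi}
a_i\Psi_i=-\epsilon^2\Psi_{ii}.
\end{equation}

Let $\mathcal O_j=\sigma(G_r,H_r:r\le r_j)$, with $\mathcal O_0$ trivial. Define functions $U_j$ of $x_1,\dots,x_j$ and of the observed Gaussian variables by
$$U_N=\E[\Psi(x,a)|\mathcal O_N],\qquad U_{j-1}=\E[\smin U_j|\mathcal O_{j-1}],$$
where the soft minimum is over $x_j$. Write $\mathcal V(\theta):=U_0$.

The Gaussian variables outside $\mathcal O_j$ are independent of $\mathcal F_{s_j}\vee\mathcal O_j$. Hence (\ref{soft}) and backward induction give $\mathcal V(\theta)\le\E\Psi(X,a)$. At $\theta=0$ we have $\E[\Phi(a_i/\epsilon)|\mathcal F_T,G']=f_i(Z_i)$, and so $\E|\Phi(a_i/\epsilon)-\Ind_{A_i}|=\E|f_i(Z_i)-\Ind_{A_i}|$. Therefore, as $\epsilon\to0$,
\begin{equation}\label{end0}
\mathcal V(0)\le\E\,J(X,\Ind_A)+o(1).
\end{equation}
As $\theta\to\infty$, each $\eta_i$ converges boundedly to the constant $\Phi^{-1}(\E f_i(Z_i))$. In the limiting problem the $U_j$ depend only on $H$, and $\Phi(a_i/\epsilon)\to\Ind_{A_i^*}$ in probability as $\epsilon\to0$. Choosing a minimizer of $U_j$ at each decision gives
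\begin{equation}\label{end1}
V^*\le\mathcal V(\infty)+N\epsilon\log|E|+o(1).
\end{equation}
It remains to show that $\mathcal V'\le0$.

\smallskip\noindent
\textbf{Second step: The derivative.}
Let $\pi_j$ be the probability associated with $\smin U_j$, and put $\pi=\prod_j\pi_j$. Let $\E^\pi$ denote expectation when the $x_j$ are drawn successively from the $\pi_j$. By (\ref{soft}), for a derivative in $\theta$ or in an observed variable,
\begin{equation}\label{envelope}
\partial U_j=\E^\pi[\partial\Psi\,|\,\mathcal O_j,x_1,\dots,x_j].
\end{equation}
In particular $\mathcal V'=\sum_i\E^\pi[\Psi_i(\mathcal L\eta_i-\eta_i|\nabla\eta_i|^2)]$. All functions involved are smooth with at most linear growth. Gaussian integration by parts in $(G,G')$ gives
$$\E^\pi[\Psi_i\mathcal L\eta_i]=-\E^\pi\Big[\sum_l\Gamma_{il}\Psi_{il}\nabla\eta_i\cdot\nabla\eta_l+\Psi_i\sum_rk_{ir}\nabla\eta_i\cdot\nabla_{G_r}\log\pi\Big].$$
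By (\ref{psi}), $-\eta_i\Psi_i=\epsilon^2\Psi_{ii}+\Psi_i\sum_rk_{ir}H_r$. Integration by parts in $H$ then gives
$$-\E^\pi[\Psi_i\eta_i|\nabla\eta_i|^2]=\E^\pi\Big[|\nabla\eta_i|^2\Big(\sum_l\Gamma_{il}\Psi_{il}+\Psi_i\sum_rk_{ir}\partial_{H_r}\log\pi\Big)\Big].$$
Summing over $i$, we obtain
\begin{equation}\label{derivative}
\mathcal V'=\frac12\sum_{i\ne l}\Gamma_{il}\,\E^\pi\big[\Psi_{il}|\nabla\eta_i-\nabla\eta_l|^2\big]+\sum_j\sum_{r\le r_j}D_{jr},
\end{equation}
where
$$D_{jr}=\E^\pi\sum_ik_{ir}\Psi_i\big(|\nabla\eta_i|^2\partial_{H_r}\log\pi_j-\nabla\eta_i\cdot\nabla_{G_r}\log\pi_j\big).$$
The first sum in (\ref{derivative}) is nonpositive by submodularity.

\smallskip\noindent
\textbf{Third step: The terms produced by the control.}
Fix $j$ and $r\le r_j$. For weights $\chi=(\chi_i)$ depending on $(G,G')$, put
$$\Lambda[\chi](e):=\E^\pi\Big[\sum_ik_{ir}\chi_i\Psi_i\,\Big|\,\mathcal O_j,x_1,\dots,x_{j-1},x_j=e\Big].$$
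By (\ref{envelope}), $\partial_{H_r}U_j=\Lambda[1]$ and $\nabla_{G_r}U_j=\Lambda[\nabla\eta]$. Also $\partial\log\pi_j=-\epsilon^{-1}(\partial U_j-\sum_e\pi_j\partial U_j)$. Hence
$$D_{jr}=-\frac1\epsilon\,\E^\pi\Big[\mathrm{Cov}_{\pi_j}\big(\Lambda[|\nabla\eta|^2],\Lambda[1]\big)-\mathrm{Var}_{\pi_j}\big(\Lambda[\nabla\eta]\big)\Big],$$
where the variance of a vector is the sum of the variances of its coordinates.

By Lemma \ref{lem:soft}, every $U_h$ is submodular in $x$, and $\pi_h$ is stochastically nondecreasing in the earlier decisions. So for $e<e'$ we can couple the decision sequences $x$ and $x'$ which follow $x_j=e$ and $x_j=e'$, using the same Gaussian variables, in such a way that $x\le x'$. Then $\Psi_i(x,a)\ge\Psi_i(x',a)$. Since $k_{ir}\ge0$, the difference $\delta[\chi]:=\Lambda[\chi](e)-\Lambda[\chi](e')$ is the integral of $\chi$ against a nonnegative measure. The Cauchy--Schwarz inequality gives
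$$|\delta[\nabla\eta]|^2\le\delta[1]\,\delta[|\nabla\eta|^2].$$
Multiplying by $\pi_j(e)\pi_j(e')$ and summing over $e<e'$ shows that the variance is at most the covariance. Thus $D_{jr}\le0$ and $\mathcal V'\le0$. Letting $\epsilon\to0$ in (\ref{end0})--(\ref{end1}) finishes the proof.
\end{proof}

For type (P) we prove an estimate with error terms, which will be used again in Section \ref{sec:4}. We need an elementary bound. Since $2\Phi(z)(1-\Phi(z))\le e^{-z^2/2}$, for all $a\in\R$ and $0<\epsilon<S$,
\begin{equation}\label{blur}
\E\Big|\Phi\Big(\frac{a+B_{S-\epsilon}}{\sqrt\epsilon}\Big)-\Ind_{a+B_S>0}\Big|\le\sqrt{\frac{\epsilon}{S-\epsilon}}.
\end{equation}

\begin{lemma}\label{lem:error}
Let $A_i\in\mathcal F_{T_i}$ be arbitrary events and let $k_i=T_i^{-1/2}\Ind_{[0,T_i]}$. Suppose that the c\`adl\`ag martingales $M^i_t=\Prob(A_i|\mathcal F_t)$ have predictable quadratic variations $\int_0^tc_i(s)ds$. For $0<\epsilon<\frac12\min(1,T_1,\dots,T_n)$ and $S_i:=T_i-\epsilon$,
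\begin{align*}
V^*\le{}&\E\,J(X,\Ind_A)+C\Big(\sqrt\epsilon+\sum_i\E|M^i_{S_i}-\Ind_{A_i}|\Big)\\
&+C_\epsilon\sum_i\E\Big[\int_0^{S_i}\Big(c_i(t)-\frac{I(M^i_t)^2}{T_i-t}\Big)^+dt+\sum_{t\le S_i}|\Delta M^i_t|^3\Big].
\end{align*}
The constant $C$ depends only on $J$, $E$ and the times $s_j,T_i,T$. The constant $C_\epsilon$ depends in addition on $\epsilon$.
\end{lemma}

Under (P) the last sum vanishes and $M^i_{S_i}\to\Ind_{A_i}$ as $\epsilon\to0$. So Proposition \ref{prop:finite} under (P) follows from the lemma.

\begin{proof}
\textbf{First step: The Brownian value function.}
Put $\tau_i(t)=T_i-t\wedge S_i$ and $\mathcal A(t)=\{i:S_i>t\}$, and let $s_0=0$, $s_{N+1}=T$. For $t\in[s_j,s_{j+1}]$ and $a\in\R^n$, define $w_j(t,x_1,\dots,x_j,a)$ backwards by
\begin{align*}
w_N(T,x,a)&=\bar J\big(x,\Phi(a_1/\sqrt\epsilon),\dots,\Phi(a_n/\sqrt\epsilon)\big),\\
w_j(t,x,a)&=\E\,w_j\big(s_{j+1},x,(a_i+B_{s_{j+1}\wedge S_i}-B_{t\wedge S_i})_{i\le n}\big),\\
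w_{j-1}(s_j,\cdot)&=\smin w_j(s_j,\cdot).
\end{align*}
These functions are smooth in $a$, with bounded derivatives. By Lemma \ref{lem:soft} they are submodular in $(x,a)$. We drop the index $j$.

Let $\varphi_\tau$ be the centered normal density with variance $\tau$, and put $D_iw=\partial_{a_i}w/\varphi_{\tau_i(t)}(a_i)$. By submodularity, $D_iw$ is nonincreasing in every variable other than $a_i$. Write $\mathbf 1_{\mathcal A}$ for the indicator vector of a set $\mathcal A$. We claim that
\begin{equation}\label{cone}
D_iw(t,x,\cdot)\ \text{ is nonincreasing in the direction }\mathbf 1_{\mathcal A(t)\cup\{i\}}.
\end{equation}
Note that this property is inherited by any larger set in place of $\mathcal A(t)$.

At time $T$ the set $\mathcal A(T)$ is empty, and $D_iw=\partial_{\mu_i}\bar J$ does not depend on $a_i$. A soft minimum preserves (\ref{cone}). Indeed, $D_i\smin w=\sum_e\pi(e|x,a)D_iw$, where $D_iw$ is nonincreasing in $e$ and $\pi$ is stochastically nondecreasing in $a$.

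Finally, let $t<t'$ with no $s_j$ or $S_i$ strictly between them, and put $\mathcal A=\mathcal A(t)\supset\mathcal A(t')$. Then $w(t,a)=\E\,w(t',a+G\mathbf 1_{\mathcal A})$ with $G\sim N(0,t'-t)$. For $i\notin\mathcal A$ the operator $D_i$ commutes with this average, so (\ref{cone}) passes from $t'$ to $t$. For $i\in\mathcal A$, put $\kappa=(t'-t)/\tau_i(t)\in(0,1)$. The identity
$$\varphi_{t'-t}(y)\,\varphi_{\tau_i(t')}(a_i+y)=\varphi_{\tau_i(t)}(a_i)\,\varphi_{\kappa\tau_i(t')}(y+\kappa a_i)$$
gives
$$D_iw(t,a)=\E\,D_iw\big(t',a+(G'-\kappa a_i)\mathbf 1_{\mathcal A}\big),\qquad G'\sim N(0,\kappa\tau_i(t')).$$
Adding $\theta\mathbf 1_{\mathcal A}$ to $a$ moves the argument on the right by $(1-\kappa)\theta\mathbf 1_{\mathcal A}$. This proves (\ref{cone}).

\smallskip\noindent
\textbf{Second step: A matrix inequality.}
Change variables to $\mu_i=\Phi(a_i/\sqrt{\tau_i(t)})$ and write $h(t,x,\mu)=w(t,x,a)$. Put $\sigma_i=I(\mu_i)/\sqrt{\tau_i(t)}$ and $h_{ik}=\partial_{\mu_i}\partial_{\mu_k}h$. In this step all indices range over $\mathcal A(t)$. Since $\partial_{\mu_i}h=D_iw$, the first step and the heat equation for $w$ give, away from the times $s_j$ and $S_i$,
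$$h_{ik}\le0\ \ (i\ne k),\qquad\sum_k\sigma_kh_{ik}\le0,\qquad\partial_th+\frac12\sum_{i,k}\sigma_i\sigma_kh_{ik}=0.$$
Let $(c_{ik})$ be positive semidefinite and put $\rho_{ik}=c_{ik}/(\sigma_i\sigma_k)$. Then
\begin{align*}
2\partial_th+\sum_{i,k}c_{ik}h_{ik}={}&\sum_i(\rho_{ii}-1)\sigma_i\sum_k\sigma_kh_{ik}\\
&-\frac12\sum_{i\ne k}(\rho_{ii}+\rho_{kk}-2\rho_{ik})\sigma_i\sigma_kh_{ik}.
\end{align*}
The second line is nonnegative. So for $\mu\in[\epsilon,1-\epsilon]^n$,
\begin{equation}\label{matrix}
2\partial_th+\sum_{i,k}c_{ik}h_{ik}\ge-C_\epsilon\sum_i(c_{ii}-\sigma_i^2)^+.
\end{equation}

\smallskip\noindent
\textbf{Third step: Verification.}
Let $\bar M^i_t=\epsilon+(1-2\epsilon)M^i_{t\wedge S_i}$. By concavity, $I(\bar M^i)\ge(1-2\epsilon)I(M^i)$ up to time $S_i$. Apply It\^o's formula to $h(t,X,\bar M_t)$ between decision times, and use (\ref{matrix}) with the density of the predictable covariation of $\bar M$. The third derivatives of $h$ are bounded on $[\epsilon,1-\epsilon]^n$, which controls the remainder at the jumps. At a decision time the process cannot decrease, because $\smin\le\min$. Hence
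$$h(0,\bar M_0)\le\E\,\bar J(X,\bar M_T)+\mathcal R,$$
where $\mathcal R$ is the last term in the statement. Moreover $\E|\bar M^i_T-\Ind_{A_i}|\le\epsilon+\E|M^i_{S_i}-\Ind_{A_i}|$.

In the Brownian model, start from $a_i=\sqrt{T_i}\,\Phi^{-1}(\bar M^i_0)$ and choose a minimizer of $w_j$ at each decision. By (\ref{soft}), this strategy $X^*$ satisfies
$$\E\,\bar J\Big(X^*,\big(\Phi((a_i+B_{S_i})/\sqrt\epsilon)\big)_{i\le n}\Big)\le h(0,\bar M_0)+N\epsilon\log|E|.$$
The events $\{a_i+B_{T_i}>0\}$ and $A_i^*$ differ with probability at most $\epsilon$. By (\ref{blur}), the left side is therefore at least $V^*-C\sqrt\epsilon$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
${}$\\
\textbf{First step: Finitely many variables with finitely many values.}
Suppose that there are finitely many scalar decisions $X_j\in E$, taken at times $s_j$, and finitely many targets, each with finitely many values. A target with values $\lambda_0<\dots<\lambda_\ell$ is encoded by $y_i=\Ind_{\xi>\lambda_{i-1}}$, $i\le\ell$. For a submodular $J$, the function
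\begin{equation}\label{extension}
J(x,\lambda_{y_1+\dots+y_\ell})+4\|J\|_\infty\sum_{i<k}y_k(1-y_i)
\end{equation}
is submodular in $(x,y)$ on the whole cube. It agrees with $J$ when $y_1\ge\dots\ge y_\ell$. Encoding every target in this way, we see that Proposition \ref{prop:finite} applies to every submodular function $J$ of $(X,\xi)$.

Call a law of $(B,X^*)$ \emph{causal} if $B$ is a Brownian motion whose increments after each time $t$ are independent of $(B_r)_{r\le t}$ and $(X^*_j)_{s_j\le t}$, jointly. This condition is preserved by mixtures and by weak limits. Each $\xi_l^*$ is an a.s.\ continuous function of $B$. So the laws of $(X^*,\xi^*)$ which arise from causal laws form a compact convex set $\mathcal P$ in a finite--dimensional space. The submodular functions with $\|J\|_\infty\le1$ also form a compact convex set $\mathcal J$. By the minimax theorem and Proposition \ref{prop:finite},
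$$\min_{\mathcal P}\max_{\mathcal J}\big(\E J(X^*,\xi^*)-\E J(X,\xi)\big)=\max_{\mathcal J}\min_{\mathcal P}\big(\E J(X^*,\xi^*)-\E J(X,\xi)\big)\le0.$$
Thus one causal law works for all $J$.

\smallskip\noindent
\textbf{Second step: The general case.}
Let $F$ be a finite set of decisions and targets. Let $\mathcal Q_F$ be the set of causal laws which satisfy (\ref{main}) for the variables in $F$. The marginals of these laws are prescribed, so $\mathcal Q_F$ is tight. It is also closed, and hence compact.

To see that $\mathcal Q_F$ is nonempty, let $b_r(z)$ be $2^{-r}\lceil2^rz\rceil$ truncated at $\pm r$. The targets $b_r(\xi_l)$ are of the same type as the $\xi_l$, and their rearrangements are $b_r(\xi_l^*)$. Apply the first step to these targets and to the decisions $b_r(X_j)$. The resulting laws are tight, and any weak limit as $r\to\infty$ belongs to $\mathcal Q_F$.

For $F\subset F'$, projection maps $\mathcal Q_{F'}$ continuously into $\mathcal Q_F$. A projective limit of nonempty compact sets is nonempty. Kolmogorov's extension theorem then gives $(B,X^*)$. By causality, $B$ is a Brownian motion in the filtration generated by this pair.
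\end{proof}

\section{The Target Problem}\label{sec:3}

We first determine the size of $\bar g$.

\begin{lemma}\label{lem:g}
For $m\in(0,1]$ we have $\bar g(m)\asymp m\log^{p-1}(e/m)$, with constants depending only on $p$.
\end{lemma}
\begin{proof}
As $\bar g$ is positive, bounded and monotone, it is enough to consider $m=1-\Phi(c)$ with $c\ge1$. Take $T=1$, $A=\{B_1>c\}$ and $M_t=\Prob(A|\mathcal F^B_t)$.

Any admissible $u$ satisfies $m\le\E\int_0^1M_t|u_t|dt$. Nelson's hypercontractive inequality $\|M_t\|_q\le\|\Ind_A\|_{1+(q-1)t}$ gives $\E M_t^q\le m^{1+(1-t)/p}$. Hence $\E\int_0^1M_t^qdt\le pm/\log(1/m)$, and H\"older's inequality yields
$$\bar g(m)\ge m\big(\log(1/m)/p\big)^{p-1}.$$

For the upper bound, put $t_k=1-c^{-2}16^{-k}$, and let $\kappa$ be the first $k\ge0$ with $B_{t_k}>c-2^{-k}/c$. On $A$ we have $\kappa<\infty$. Wait until time $t_\kappa$ and then move to $1$ at constant speed. This costs $\sum_k(c^216^k)^{p-1}\Prob(\kappa=k)$.

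The normal hazard rate is at most $2c$ on $(-\infty,c]$. So for $t\le1$ and $y\ge0$,
$$\Prob(B_t>c-y/c)\le2\,\Prob(B_1>c-y/c)\le2me^{2y}.$$
In particular $\Prob(\kappa=0)\le2e^2m$. For $k\ge1$, the variable $Y=c(B_{t_k}-B_{t_{k-1}})$ is centered normal with variance at most $16^{1-k}$. On $\{\kappa=k\}$ we have $Y>2^{-k}$ and $B_{t_{k-1}}>c-(1+Y)/c$. By independence and the Cauchy--Schwarz inequality,
$$\Prob(\kappa=k)\le2m\,\E\big[e^{2(1+Y)}\Ind_{Y>2^{-k}}\big]\le2e^6m\exp(-4^k/64).$$
Thus $\bar g(m)\le Cmc^{2(p-1)}$. Since $c^2\le2\log(1/m)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:target}]
${}$\\
\textbf{First step: Statement (I).}
Let $u$ be admissible with finite cost, and let $X^*$ be given by Theorem \ref{thm:main}. By (\ref{convex}), we have $X_T^*\ge\xi_l^*$ a.s.\ for all $l$, and $\E K(X_t^*-\zeta_t^*)\le\E K(X_t-\zeta_t)$ for all $t$. Also $X_0^*=x$.

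Let $u^n$ be the step function of the slopes of $X^*$ on the $n$-th dyadic partition of $[0,T]$. By (\ref{convex}) and Jensen's inequality,
$$\E\int_0^TL(u^n_t)dt\le\E\int_0^TL(u_t)dt.$$
The sequence $(u^n)$ is a martingale on the product of the probability space with $[0,T]$, and it is uniformly integrable because $L$ is superlinear. So it converges in $L^1$ to some $u^*$, which satisfies the same bound by Fatou's lemma. We have $X^*_t=x+\int_0^tu_s^*ds$ a.s.\ for dyadic $t$. This extends to every $t$, since $\E|X^*_t-X^*_s|\le\E|X_t-X_s|$.

Put $\hat u_t=\E[u_t^*|\mathcal F^B_T]$. As $B$ is a Brownian motion in the larger filtration,
$$x+\int_0^t\hat u_sds=\E[X_t^*|\mathcal F^B_T]=\E[X_t^*|\mathcal F^B_t].$$
Hence $\hat u$ has an $\mathcal F^B$--progressive version. The rearranged targets are $\mathcal F^B_T$--measurable. So $\hat u$ satisfies the constraints, and by Jensen's inequality its cost is at most that of $u$.

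\smallskip\noindent
\textbf{Second step: Statement (II).}
The inequality follows from (I) and (\ref{half}). For a half--space the one--dimensional controls are available, so equality holds.

Conversely, assume equality. The admissible controls form a closed convex set in $L^p$, so an optimal $u$ exists. Taking its positive part and stopping when $X$ reaches $1$, we may assume that $u\ge0$ and $X\le1$.

We have $\bar g<1$ on $(0,1)$. Otherwise $\bar g=1$ and $\bar g'=0$ at some point, and uniqueness for the initial value problem in (\ref{ode}) would give $\bar g\equiv1$. Hence $\bar g''<0$ by (\ref{ode}). For $t\le T/2$ put
$$M_t=\Prob(W_T\in A|\mathcal F_t),\qquad c_t=\frac{d\langle M\rangle_t}{dt},\qquad Y_t=\frac{\bar g(M_t)}{(T-t)^{p-1}}.$$
By (\ref{ode}), the drift of $Y$ is $(p-1)Y_t^q+\gamma_t$, where
$$\gamma_t=\frac{|\bar g''(M_t)|}{2(T-t)^{p-1}}\Big(\frac{I(M_t)^2}{T-t}-c_t\Big)$$
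is continuous and, by (\ref{paced}), nonnegative. Young's inequality gives
$$u^p-pY(1-X)^{p-1}u+(p-1)Y^q(1-X)^p\ge0.$$
Since $Y(1-X)^p$ is bounded on $[0,T/2]$, It\^o's formula and localization yield
$$\E\Big[\int_0^{T/2}u_t^pdt+Y_{T/2}(1-X_{T/2})^p\Big]\ge Y_0(1-x)^p+\E\int_0^{T/2}(1-X_t)^p\gamma_tdt.$$
Apply the inequality of (II) on $[T/2,T]$, conditionally on $\mathcal F_{T/2}$. It shows that the left side is at most the total cost of $u$, which equals $Y_0(1-x)^p$. So the last integral vanishes. As $x<1$, continuity gives $\gamma_0=0$.

Write $Z=W_T/\sqrt T$ and $F=\Ind_{W_T\in A}$. Then $c_0=|\E[FZ]|^2/T$, and so $\E[F\,n\cdot Z]=I(m)$ for some unit vector $n$. With $z=-\Phi^{-1}(m)$ this reads
$$\E\big[(\Ind_{n\cdot Z>z}-F)(n\cdot Z-z)\big]=0.$$
The integrand is nonnegative. Hence $F=\Ind_{n\cdot Z>z}$ a.s.

\smallskip\noindent
\textbf{Third step: Statement (III).}
The first inequality is (I). For the rest we use Maz'ya's truncation argument \cite{M}. Put $\Sigma=T^{1-p}\sum_{k\in\mathbb Z}2^{kp}\bar g(m(2^k))$.

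Let $u$ be admissible for $\xi^*$; we may assume $u\ge0$. The controls $2^{1-k}u\Ind_{2^{k-1}<X\le2^k}$ have disjoint supports, and the $k$-th one is admissible for $\Ind_{\xi^*>2^k}$. By (\ref{half}), the cost of $u$ is at least $2^{-p}\Sigma$.

Conversely, let $u^k\ge0$ be optimal for $\Ind_{\xi^*>2^k}$, and suppose that $\Sigma<\infty$. Then $\sup_k2^{k+1}u^k$ costs at most $2^p\Sigma$ and is admissible for $\xi^*$. By monotonicity and Lemma \ref{lem:g}, $\Sigma$ is comparable to the expression in (III).

If the integral in (III) is finite, then $m(\lambda)\le C\lambda^{-p}$. So $\log(e/m(\lambda))\ge\log\lambda$ for large $\lambda$, which gives (\ref{zygmund}). Now assume (\ref{zygmund}) and let $\lambda\ge1$. Where $m(\lambda)\ge\lambda^{-2p}$ we have $\log(e/m(\lambda))\le1+2p\log\lambda$. Elsewhere $m(\lambda)\log^{p-1}(e/m(\lambda))\le C\lambda^{-3p/2}$. So the integral is finite.
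\end{proof}

\section{The Boolean Case}\label{sec:4}

Let $\omega(t)=(\omega_i\Ind_{U_i\le t})_{i\le n}$, and let $(\mathcal F_t)$ be its augmented filtration. We identify $F:\{-1,1\}^n\to\{0,1\}$ with its multilinear extension $\sum_S\hat F(S)\prod_{i\in S}\omega_i$. Then $M_t=\E[F(\omega)|\mathcal F_t]=F(\omega(t))$. Its predictable quadratic variation has density
$$c(t)=\frac{\beta_t^2}{1-t},\qquad\beta_t^2:=\sum_{i:U_i>t}\big(\partial_iF(\omega(t))\big)^2.$$
The next lemma says that a function with small influences is almost paced. It combines the level--one inequality of \cite{KKMO} with hypercontractivity.

\begin{lemma}\label{lem:almost}
Fix $s<1$. As the maximal influence $\delta$ of $F$ tends to zero,
$$\E\Big[\int_0^s\Big(c(t)-\frac{I(M_t)^2}{1-t}\Big)^+dt+\sum_{t\le s}|\Delta M_t|^3\Big]\to0,$$
uniformly in $n$ and $F$.
\end{lemma}
\begin{proof}
Put $R_t=\sum_i|\partial_iF(\omega(t))|^3$. The expected sum of the cubed jumps equals $\int_0^s\E R_t\,dt$.

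Condition on $\mathcal F_t$ and suppose that $\beta_t>0$. Let $Z=\beta_t^{-1}\sum_{i:U_i>t}\partial_iF(\omega(t))\,\omega_i$. For every $z$,
$$\beta_t=\E[F(\omega)Z|\mathcal F_t]\le zM_t+\E[(Z-z)^+|\mathcal F_t].$$
By the $L^1$ Berry--Esseen theorem \cite{G}, replacing $Z$ by a standard normal variable changes the expectation of a $1$--Lipschitz function by at most $CR_t/\beta_t^3$. Taking the infimum over $z$ gives $\beta_t\le I(M_t)+CR_t/\beta_t^3$. Therefore
$$(\beta_t^2-I(M_t)^2)^+\le\min(\beta_t^2,\,2CR_t/\beta_t^2)\le\sqrt{2CR_t}.$$
It remains to prove that $\sup_{t\le s}\E R_t\to0$.

Fix an integer $D$ and write $\partial_iF=P_i+Q_i$, where $P_i$ collects the terms with $|S|\le D$. Since $|\partial_iF|\le1$, we have $|\partial_iF|^3\le8|P_i|^3+4Q_i^2$. By orthogonality,
$$\sum_i\E\,Q_i(\omega(t))^2=\sum_{|S|>D}|S|t^{|S|-1}\hat F(S)^2\le\max_{k>D}ks^{k-1}.$$
Bonami's inequality \cite[Chapter 9]{OD} gives $\|P_i\|_3\le2^{D/2}\|P_i\|_2$ on $\{-1,1\}^n$. Also $\|P_i\|_2^2\le\delta$ and $\sum_i\|P_i\|_2^2\le D$. As $P_i(\omega(t))=\E[P_i(\omega)|\mathcal F_t]$, Jensen's inequality yields
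$$\E R_t\le8\cdot2^{3D/2}D\sqrt\delta+4\max_{k>D}ks^{k-1}.$$
Let $\delta\to0$ and then $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
Put $s=s_N$ and $M^i_t=\Prob(f_n(\omega)\ge i|\mathcal F_t)$ for $i\le\ell$. Keep the filtration up to time $s$. After time $s$, observe only the increments of an independent Brownian motion $B'$, and define the nested events
$$A_i=\big\{\sqrt{1-s}\,\Phi^{-1}(M^i_s)+B'_1-B'_s>0\big\}.$$
Given $\mathcal F_s$, the variable $\sum_i\Ind_{A_i}$ has the same law as $f_n(\omega)$. So every strategy has the same cost for these two targets.

The martingale of $A_i$ equals $M^i$ up to time $s$. Afterwards it is continuous and satisfies (\ref{paced}) with equality. Apply Lemma \ref{lem:error} with $T_i=1$ and $\epsilon<(1-s)/2$ to the extension (\ref{extension}) of $J$. By (\ref{blur}), its first error term is at most $C\sqrt\epsilon$, uniformly in $n$. By Lemma \ref{lem:almost}, its second error term tends to zero as $n\to\infty$. Finally, $V^*$ is continuous in $\nu$, because the rearrangements of close laws agree with high probability. Thus $\liminf_nV(f_n)\ge V^*(\nu)-C\sqrt\epsilon$, and we let $\epsilon\to0$.

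Now let $f_n$ be a nondecreasing function of $\sum_i\omega_i$. The finite--dimensional distributions of $B^n_t=n^{-1/2}\sum_i\omega_i(t)$ converge to those of $B$, jointly with the convergence of $f_n(\omega)$ to the nondecreasing function of $B_1$ with law $\nu$. By approximation in probability, there are nearly optimal Brownian strategies in which each $X_j^*$ is an a.e.\ continuous function of finitely many values $B_t$ with $t\le s_j$. Applying these functions to $B^n$ gives $\limsup_nV(f_n)\le V^*(\nu)$.
\end{proof}

\end{document}
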